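\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\y}{\mathbf y}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Linearly growing repetitions]{Maillet--Baker continued fractions\\
with linearly growing repetitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study quasi-periodic continued fractions whose numbers of repetitions
form an arithmetic progression. They lie far outside the range of the
criteria derived from the Subspace Theorem. We prove the transcendence of an
infinite family of them, containing $[9;6,2,6,2,2,6,2,2,2,6,\ldots]$, by
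expressing them through modular functions at quadratic units. We also prove
that no algebraic number of degree three or four has an expansion of this
type, whatever the repeated block and the separating block.
\end{abstract}
\maketitle

\section{Introduction}

Lagrange's theorem describes the continued fractions of quadratic
irrationals. Algebraic numbers of higher degree are expected to have
unbounded partial quotients, a question that goes back to Khintchine
\cite{Kh} and is open for every such number. One would at least like to know
that a bounded, non-periodic sequence of partial quotients given by a simple
rule defines a transcendental number.

The oldest examples are due to Maillet \cite{Ma} and A.~Baker \cite{Ba}. In
their quasi-periodic continued fractions, a block is repeated $\lambda_0$
times, later a block is repeated $\lambda_1$ times, and so on. Adamczewski
and Bugeaud \cite{AB}, and then Bugeaud \cite{Bu}, used the Schmidt Subspace
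Theorem to obtain transcendence for bounded partial quotients as soon as
$\liminf\lambda_{k+1}/\lambda_k>1$.

All these proofs exploit exceptionally good quadratic approximations, which
require a repetition to fill a fixed proportion of the first $n$ partial
quotients. Quantitative forms of the Subspace Theorem let this proportion
decrease like a small power of $1/\log n$. For the most natural choice,
$\lambda_k=k$, it is of order $n^{-1/2}$. As far as we know, nothing beyond
Lagrange's theorem has been established about the degree of numbers such as
\begin{equation}\label{test}
[2;1,2,1,1,2,1,1,1,2,1,1,1,1,2,\ldots].
\end{equation}

This paper deals with that linear range, by a method in which the Subspace
Theorem plays no part. When $(\lambda_k)$ is an arithmetic progression, the
complete quotients obey a $q$-difference equation, where $q$ is a real
quadratic unit. The equation is solved by a series of Ramanujan. For a family
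of blocks defined by two trace conditions and a parity condition, the
resulting value is modular, and transcendence follows. For arbitrary blocks,
we construct determinants that exclude the degrees three and four. We do not
obtain transcendence for all blocks. In particular, it remains open for
\eqref{test}.

Section~\ref{earlier} reviews the known results and Section~\ref{main}
states ours. Section~\ref{det} contains the determinant estimates.
Section~\ref{aux} collects classical tools and relates the continued
fractions to the $q$-series. The proofs are completed in
Section~\ref{proofs}.

\section{Earlier results}\label{earlier}

We state the known criteria for bounded partial quotients, the only case we
need. Let $\xi=[a_0;a_1,a_2,\ldots]$, where $(a_n)$ is bounded and not
ultimately periodic. The following is contained in \cite[Theorem 3.2]{AB}.

\begin{theo}[Adamczewski and Bugeaud]\label{thAB}
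Let $(n_k)$ be an increasing sequence. Suppose that, for each $k$, some block
of partial quotients is repeated $\lambda_k$ times from the index $n_k$ on,
and that these repetitions do not overlap. If $\limsup\lambda_k/n_k>0$, then
$\xi$ is transcendental.
\end{theo}

Baker \cite{Ba} needed blocks of bounded length and a larger upper limit,
depending on $\max a_n$. Theorem~\ref{thAB} was in turn extended in
\cite[Theorem 1.3]{Bu}.

\begin{theo}[Bugeaud]\label{thBu}
Suppose that, for some $\delta>0$ and infinitely many $n$, the word
$a_1\ldots a_n$ contains two disjoint blocks of length
$\lfloor\delta n\rfloor$ that are equal, or are mirror images of each other.
Then $\xi$ is transcendental.
\end{theo}

On the quantitative side, Stephan \cite{St} has shown that $\xi$ is
transcendental if the number of its distinct blocks of length $n$ is
$O(n(\log n)^\eta)$ for some $\eta<1/2$.

None of these results applies to \eqref{test}, or to the same pattern on
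other letters. In \eqref{test}, a block containing three letters $2$ occurs
only once, and its mirror image does not occur. The blocks of
Theorem~\ref{thBu} therefore have length $O(\sqrt n)$, and there are
$\gg n^2$ distinct blocks of length $n$.

\medskip

Our arguments are closer to the arithmetic theory of $q$-series. Duverney,
Ke.~Nishioka, Ku.~Nishioka and Shiokawa \cite{DNNS} deduced from Nesterenko's
theorem on modular functions that the Rogers--Ramanujan continued fraction is
transcendental at algebraic points $q$ with $0<|q|<1$. When $1/q$ is an
integer, this gives regular continued fractions whose partial quotients grow
exponentially. For $q$-series that are not modular, much less is known. Using
Hankel determinants, B\'ezivin \cite{Be} proved that values of the
Tschakaloff function are not quadratic. Krattenthaler, Rochev,
V\"a\"an\"anen and Zudilin \cite{KRVZ} extended this to the $q$-exponential
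function, by extracting cyclotomic factors from the determinants.

\section{Main results}\label{main}

A \emph{word} is a non-empty finite sequence of positive integers. For a word
$U=u_1\ldots u_n$, put
$$
M(U)=\begin{pmatrix}u_1&1\\1&0\end{pmatrix}\cdots
\begin{pmatrix}u_n&1\\1&0\end{pmatrix}.
$$
Given words $P$, $W$ and integers $c\ge0$, $s\ge1$, we consider
$$
\xi(P,W;c,s)=[W,P^{c},W,P^{c+s},W,P^{c+2s},\ldots],
$$
where $P^\lambda$ stands for $\lambda$ copies of $P$. We write $A=M(P)$ and
$B=M(W)$. We denote by $K$ the real quadratic field generated by
$\alpha=[P,P,\ldots]$, and by a prime its conjugation. The eigenvalues of $A$
are a unit $\eps>1$ of $K$ and $\eps'=\pm1/\eps$. Finally, for $0<|q|<1$, set
$$
\tau(q)=\prod_{n\ge1}\frac{1+q^{2n}}{1+q^{2n-1}}.
$$

\begin{theo}\label{th1}
Assume that, for some integer $m\ge1$,
\begin{equation}\label{cond}
\tr B=\tr A^m,\qquad \tr BA=\tr A^{m+1},\qquad \det B=-\det A^m.
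\end{equation}
If $s$ divides $c+m$, then $\xi(P,W;c,s)$ is transcendental. It is the image
of $\tau\bigl((\eps'/\eps)^s\bigr)$ under a M\"obius transformation with
coefficients in $K$.
\end{theo}

The one-letter words $P=2$ and $W=6$ satisfy \eqref{cond} with $m=2$. This
gives the following identity.

\begin{coro}\label{co1}
Let $u=(2-\sqrt2)\,\tau(2\sqrt2-3)$. Then
$$
[9;6,2,6,2,2,6,2,2,2,6,2,2,2,2,6,\ldots]=\sqrt2\;\frac{1+u}{1-u},
$$
and this number is transcendental.
\end{coro}

These partial quotients form the fixed point of the morphism $9\mapsto962$,
$6\mapsto62$, $2\mapsto2$, whose iterates grow only quadratically. The
product $\tau$ is the one that evaluates the Ramanujan--Selberg continued
fraction, and its transcendence at algebraic points is a known consequence of
\cite{BDGP}. What is new is its connection with regular continued fractions
having bounded partial quotients.

Another solution of \eqref{cond} is $P=(1,1,3)$, $W=(1,6)$, $m=1$, for which
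$K=\Q(\sqrt{17})$. In fact infinitely many fields occur.

\begin{prop}\label{pr1}
Let $K$ be a real quadratic field containing an element of norm $2$. Then
there is a word $P$ with $\Q([P,P,\ldots])=K$ such that, for every
sufficiently large even $m$, some word $W$ satisfies \eqref{cond}.
\end{prop}

Modular equations produce algebraic relations between these continued
fractions, even when their blocks and their progressions differ.

\begin{coro}\label{co2}
Any two numbers covered by Theorem~\ref{th1} and attached to the same field
$K$ are algebraically dependent.
\end{coro}

Our second theorem concerns all words and all progressions. Its only
assumption excludes the periodic case.

\begin{theo}\label{th2}
If $PW\ne WP$, then $\xi(P,W;c,s)$ is not an algebraic number of degree at
most four.
\end{theo}

Thus no cubic or quartic irrational has an expansion that is ultimately of
this form, and the number \eqref{test} is either transcendental or of degree
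at least five.

\section{Interpolation determinants for a series of Ramanujan}\label{det}

This section is purely analytic and does not depend on the others. Let $q$
and $\gamma$ be complex numbers such that
\begin{equation}\label{hyp}
0<|q|<1,\qquad \gamma\ne0,\qquad \gamma q^r\ne-1\quad(r\in\Z).
\end{equation}
Put $Q=1/|q|$ and $(t;q)_n=(1-t)(1-tq)\cdots(1-tq^{n-1})$. Ramanujan's series
(see \cite[Chapter 6]{AnBe})
$$
F(x,t)=\sum_{n\ge0}q^{n(n-1)/2}\,
\frac{(x+t)(x+qt)\cdots(x+q^{n-1}t)}{(q;q)_n}
$$
is entire on $\C^2$. Subtracting term by term gives
\begin{align*}
F(x,t)-F(x,qt)&=t\,F(qx,q^2t),\\
F(x,t)-F(qx,qt)&=(x+t)\,F(qx,q^2t).
\end{align*}
Hence the functions $F_{i,j}(x)=F(q^ix,\gamma q^jx)$, where $i,j\in\Z$,
satisfy
\begin{align}
F_{i,j}&=F_{i,j+1}+\gamma q^jx\,F_{i+1,j+2},\label{r1}\\
F_{i,j}&=F_{i+1,j+1}+(q^i+\gamma q^j)x\,F_{i+1,j+2},\label{r2}\\
F_{i,j}&=F_{i+1,j}+q^ix\,F_{i+1,j+1}.\label{r3}
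\end{align}
The third relation is the difference of the first two, with $j-1$ in place of
$j$. In particular, the column vector $Y=(F_{0,0},F_{0,1})^T$ satisfies
\begin{equation}\label{sys}
Y(x)=C(x)Y(qx),\qquad
C(x)=\begin{pmatrix}1&(1+\gamma)x\\1&x\end{pmatrix}.
\end{equation}
Since $Y(0)=(1,1)^T$ and $\det C(x)=-\gamma x$, the vector $Y(x)$ is never
zero.

Fix $x_0\ne0$ and put $x_k=q^kx_0$. For $\y\in\C^2$ and $k\ge0$, let
$$
Y_k(\y)=\bigl(C(x_0)\cdots C(x_{k-1})\bigr)^{-1}\y .
$$
If $\y=Y(x_0)$, then $Y_k(\y)=Y(x_k)$. For $L\ge1$ and $N=2L$, let $D_L(\y)$
be the determinant of order $N$ with rows
$$
\bigl(Y_k(\y)^T,\ x_kY_k(\y)^T,\ \ldots,\ x_k^{L-1}Y_k(\y)^T\bigr),
\qquad 0\le k<N.
$$
In this section, implied constants depend only on $q$, $\gamma$, $x_0$
and $\y$.

\begin{theo}\label{thdet}
The following statements hold.
\begin{itemize}
\item[(i)] For every $\y\in\C^2$, we have $|D_L(\y)|\le Q^{N^3/24+O(N^2)}$.
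\item[(ii)] We have $|D_L(Y(x_0))|\le Q^{-11N^3/48+O(N^2)}$.
\item[(iii)] We have $D_L(Y(x_0))\ne0$ for infinitely many $L$.
\end{itemize}
\end{theo}

Both estimates come from one three-term recurrence, which we run backwards
for (i) and forwards for (ii). We first need a lemma.

\begin{lem}\label{indep}
The functions $F_{0,0}$ and $F_{0,1}$ are linearly independent over $\C(x)$.
\end{lem}

\begin{proof}
Otherwise $Y$ is proportional to a vector $R=(R_0,R_1)^T$ of coprime
polynomials, with $R_0(0)=R_1(0)\ne0$. By \eqref{sys}, we have
$C(x)R(qx)=\mu(x)R(x)$ for a polynomial $\mu$ with $\mu(0)=1$. The left side
does not vanish for $x\ne0$, so $\mu=1$. The first coordinate then shows that
$n=\deg R_0$ equals $\deg R_1+1$. Let $r_0$, $r_1$ be the leading
coefficients. Comparing the terms in $x^n$ in both coordinates, we get
$$
(1-q^n)r_0=(1+\gamma)q^{n-1}r_1,\qquad q^nr_0+q^{n-1}r_1=0.
$$
Hence $\gamma q^n=-1$, which contradicts \eqref{hyp}.
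\end{proof}

\begin{proof}[Proof of Theorem \ref{thdet}]
For $n\in\Z$, put $g_n=F_{\lceil n/2\rceil,n}$. By \eqref{r1} and \eqref{r2},
\begin{equation}\label{rec}
g_n=g_{n+1}+\beta_nx\,g_{n+2},\qquad
\beta_{2r}=q^r+\gamma q^{2r},\quad \beta_{2r+1}=\gamma q^{2r+1}.
\end{equation}
It follows from \eqref{hyp} that no $\beta_n$ is zero and that
\begin{equation}\label{beta}
|\beta_n|\asymp
\begin{cases}
Q^{-n}&\text{if $n\le0$ or $n$ is odd},\\
Q^{-n/2}&\text{if $n\ge0$ is even}.
\end{cases}
\end{equation}
The same two relations give $(1+\gamma)F_{0,1}=g_0+\gamma g_1$. So $g_0$ and
$g_1$ form a basis of the plane $E=\C F_{0,0}+\C F_{0,1}$.

Let $\mathcal M$ be the $\C[x,1/x]$-module generated by $E$. By \eqref{rec}
it contains every $g_n$, and by \eqref{sys} it is stable under
$x\mapsto q^{\pm1}x$. It therefore contains every
$F_{i,j}(x)=g_{2j-2i}(q^{2i-j}x)$. Fix $\y$. By Lemma~\ref{indep}, each
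$h\in\mathcal M$ is uniquely of the form $UF_{0,0}+VF_{0,1}$ with
$U,V\in\C[x,1/x]$. We may thus define
$$
h[k]=\bigl(U(x_k),V(x_k)\bigr)\,Y_k(\y)\qquad(k\ge0).
$$
Clearly $(xh)[k]=x_kh[k]$. If $\tilde h(x)=h(qx)$, then \eqref{sys} gives
$\tilde h[k]=h[k+1]$. Consequently
$$
F_{i,j}[k]=f(i+k,j+k),\qquad\text{where } f(i,j)=F_{i,j}[0],
$$
and the numbers $f(i,j)$ satisfy \eqref{r1}--\eqref{r3} with $x=x_0$.

If $(e_0,e_1)$ is a fixed basis of $E$ and $e_{n+2}=xe_n$, then
\begin{equation}\label{basis}
|D_L(\y)|=Q^{O(N)}\,\bigl|\det(e_n[k])_{0\le k,n<N}\bigr|.
\end{equation}
We write $h\equiv te_n$ when $h-te_n$ is a $\C$-linear combination of
$e_0,\ldots,e_{n-1}$.

\medskip

(i) Take $e_0=g_1$ and $e_1=g_0$. By \eqref{rec} and induction,
$g_{1-n}\equiv t_ne_n$, where $t_0=t_1=1$ and $t_n=\beta_{1-n}t_{n-2}$. By
\eqref{beta}, we have $|t_n|=Q^{n^2/4+O(n)}$. Hence
\begin{equation}\label{back}
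|D_L(\y)|=Q^{-N^3/12+O(N^2)}\,
\bigl|\det(g_{1-n}[k])_{0\le k,n<N}\bigr|.
\end{equation}

We now bound the entries. Relations \eqref{r1} and \eqref{r3} give
\begin{align*}
f(i+1,2)&=\bigl(f(i,0)-f(i,1)\bigr)/(\gamma x_0),\\
f(i+1,1)&=f(i,1)-x_i\,f(i+1,2),\\
f(i+1,0)&=f(i,0)-x_i\,f(i+1,1).
\end{align*}
The coefficients are bounded for $i\ge0$. So $|f(i,0)|$ and $|f(i,1)|$ are at
most $Q^{O(N)}$ for $0\le i\le N$.

Fix $k$ with $0\le k<N$, and put
$$
u_j=g_{j-k}[k]=f\bigl(k+\lceil(j-k)/2\rceil,\ j\bigr).
$$
We have just seen that $|u_0|,|u_1|\le Q^{O(N)}$. By \eqref{rec} and
\eqref{beta}, for $j\le k$,
$$
u_j=u_{j+1}+\beta_{j-k}x_k\,u_{j+2},\qquad |\beta_{j-k}x_k|\asymp Q^{-j},
$$
uniformly in $k$. It follows that
\begin{alignat*}{2}
|u_{j+2}|&\ll Q^j\max(|u_j|,|u_{j+1}|)&\qquad&(0\le j\le k),\\
|u_{-j}|&\ll |u_{1-j}|+Q^j|u_{2-j}|&&(j\ge1).
\end{alignat*}
Let $\varphi(j)=j^2/2$ for $j\ge0$, and $\varphi(j)=j^2/4$ for $j\le0$.
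Induction in both directions gives
$$
|u_j|\le Q^{\varphi(j)+O(N)}\qquad(-N\le j\le k+1).
$$
For negative indices we have used $j+(j-1)^2/4=(j+1)^2/4$.

The entry $g_{1-n}[k]$ is $u_{k+1-n}$. Since $\varphi$ is convex, the sum
$\sum_k\varphi(k+1-\sigma(k))$, for a permutation $\sigma$ of
$\{0,\ldots,N-1\}$, is largest when $\sigma(k)=N-1-k$. Its value is then
$$
\sum_{k=0}^{N-1}\varphi(2k+2-N)
=\frac12\Bigl(\frac{N^3}6+\frac{N^3}{12}\Bigr)+O(N^2)
=\frac{N^3}8+O(N^2).
$$
Expanding the determinant in \eqref{back}, we obtain (i).

\medskip

(ii) Now $\y=Y(x_0)$, so that $h[k]=h(x_k)$. For $n\ge0$, let
$$
\rho_n=\beta_0\beta_1\cdots\beta_{n-1}\,x^ng_{n+1}.
$$
By \eqref{rec}, we have $\rho_0=g_1$, $\rho_1=g_0-g_1$ and
$\rho_{n+2}=\beta_nx\rho_n-\rho_{n+1}$. Take $e_0=\rho_0$ and $e_1=\rho_1$.
Then $\rho_n\equiv(\beta_{n-2}\beta_{n-4}\cdots)\,e_n$, and therefore
$$
\omega_nx^ng_{n+1}\equiv e_n,\qquad \omega_n=\beta_{n-1}\beta_{n-3}\cdots,
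$$
both products being restricted to non-negative indices. By \eqref{beta},
$|\omega_n|$ is $Q^{-n^2/4+O(n)}$ for even $n$ and $Q^{-n^2/8+O(n)}$ for
odd $n$. Thus \eqref{basis} gives
$$
|D_L(\y)|=Q^{-N^3/16+O(N^2)}\,
\bigl|\det(x_k^ng_{n+1}(x_k))_{0\le k,n<N}\bigr|.
$$
The numbers $g_{n+1}(x_k)$ are bounded, being values of $F$ on a bounded set.
For every permutation $\sigma$,
$$
\sum_k k\sigma(k)\ge\sum_k k(N-1-k)=N^3/6+O(N^2).
$$
As $1/16+1/6=11/48$, this proves (ii).

\medskip

(iii) We adapt Kronecker's argument for Hankel determinants. Suppose that
$D_L(Y(x_0))=0$ for all large $L$. Then there are polynomials $U_L$, $V_L$ of
degree less than $L$, not both zero, such that $U_LF_{0,0}+V_LF_{0,1}$
vanishes at $x_0,\ldots,x_{2L-1}$. Since $Y(x_k)\ne0$, the polynomial
$U_LV_{L+1}-U_{L+1}V_L$ vanishes at these $2L$ points. Its degree is less
than $2L$, so it is zero.

Hence, for large $L$, we have $(U_L,V_L)=S_L\cdot(U,V)$, where $(U,V)$ is a
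fixed coprime pair and $S_L$ is a non-zero polynomial of degree less
than $L$. The entire function $UF_{0,0}+VF_{0,1}$ then has more than $L$
zeros in the disc $|x|\le|x_0|$, for every large $L$. It vanishes
identically, which contradicts Lemma~\ref{indep}.
\end{proof}

\section{Auxiliary results}\label{aux}

Let $J(t)=1/t+744+196884\,t+\cdots$ be the modular invariant. The
transcendence statement in Theorem~\ref{th1} depends on the solution of the
Mahler--Manin conjecture \cite{BDGP}.

\begin{theo}[Barr\'e-Sirieix, Diaz, Gramain and Philibert]\label{steph}
If $t$ is algebraic and $0<|t|<1$, then $J(t)$ is transcendental.
\end{theo}

We also use two classical identities, valid for $0<|q|<1$. The first is due
to Lebesgue (see \cite[Corollary 2.7]{An}):
\begin{equation}\label{leb}
\sum_{n\ge0}\frac{(t;q)_n}{(q;q)_n}\,q^{n(n+1)/2}
=\prod_{n\ge1}(1-tq^{2n-1})(1+q^n).
\end{equation}
The second combines Jacobi's product for the modular lambda function with the
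expression of $J$ in terms of that function (see \cite[Chapters 3 and 4]{BB}).
The number $\ell=16q\,\tau(q)^8$ is different from $0$ and $1$, and
\begin{equation}\label{jac}
J(q^2)=256\,\frac{(1-\ell+\ell^2)^3}{\ell^2(1-\ell)^2}.
\end{equation}

Recall that the matrix $M(U)$ determines the word $U$, since its first column
gives the value of the continued fraction and its determinant gives the
parity of the length. The next lemma is also standard.

\begin{lem}\label{word}
An integer matrix
$\left(\begin{smallmatrix}p&\tilde p\\ r&\tilde r\end{smallmatrix}\right)$
of determinant $\pm1$ with $p>r>\tilde r>0$ equals $M(W)$ for some word $W$.
\end{lem}

\begin{proof}
Of the two expansions of $p/r$, let $W$ be the one for which $M(W)$ has the
given determinant. The two matrices have the same first column, and their
second columns differ by an integer multiple of it. Both lower right entries
lie strictly between $0$ and $r$, so this multiple is zero.
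\end{proof}

We now connect Sections~\ref{main} and~\ref{det}. Assume that $PW\ne WP$, so
that $AB\ne BA$. The vectors $v=(\alpha,1)^T$ and $v'=(\alpha',1)^T$ are
eigenvectors of $A$ for $\eps$ and $\eps'$. As $B$ is rational, there are
$a,b\in K$ such that
\begin{equation}\label{ab}
Bv=av+b'v',\qquad Bv'=bv+a'v'.
\end{equation}
Here $b\ne0$, because $AB\neq BA$. Also $a\ne0$, because $Bv$ has positive
entries, whereas $\alpha'<0$ by Galois' theorem on purely periodic continued
fractions. Put
\begin{equation}\label{par}
z=\frac{\eps'}{\eps},\quad q=z^s,\quad \kappa=\frac{a'}{a},\quad
\gamma=-\frac{\det B}{aa'},\quad x_0=\kappa z^c,\quad w=\frac{b'}{a}\,v'.
\end{equation}
Then $q$ is a unit, $q'=1/q$ and $Q=1/|q|=\eps^{2s}$. The number $\gamma$ is
rational and non-zero, and $1+\gamma=bb'/(aa')\ne0$. Since $q^r$ is
irrational for $r\ne0$, condition \eqref{hyp} holds.

Write $\xi=\xi(P,W;c,s)$ and
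$$
G_k=BA^{c}\,BA^{c+s}\cdots BA^{c+(k-1)s}\in GL_2(\Z),
$$
with $G_0$ the identity. Let $\y(X)$ be the column of coordinates of
$(X,1)^T$ in the basis $(v,w)$.

\begin{lem}\label{link}
For every $\lambda\in\Z$, the matrix of $BA^\lambda$ in the basis $(v,w)$ is
$a\eps^\lambda C(\kappa z^\lambda)$. In particular, that of $G_k$ is
$$
a^k\eps^{ck+sk(k-1)/2}\,C(x_0)\cdots C(x_{k-1}).
$$
Moreover, $\y(\xi)$ is a non-zero multiple of $Y(x_0)$.
\end{lem}

\begin{proof}
By \eqref{ab}, we have $Bv=a(v+w)$ and $Bw=a\kappa\bigl((1+\gamma)v+w\bigr)$.
Also $A^\lambda v=\eps^\lambda v$ and $A^\lambda w=\eps^\lambda z^\lambda w$.
This gives the two matrices.

Let $V_k$ be the real vector with coordinates $Y(x_k)$ in the basis $(v,w)$.
Call the quotient of its first entry by its second entry its slope. By
\eqref{sys}, $V_0$ is proportional to $G_kV_k$. As $k\to\infty$, the vector
$V_k$ tends to $v+w=Bv/a$, whose slope is positive. Hence, for large $k$, the
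slope of $V_0$ lies between the two consecutive convergents to $\xi$ given by
the columns of $G_k$. It is therefore equal to $\xi$.
\end{proof}

\section{Proofs of the main results}\label{proofs}

\begin{proof}[Proof of Theorem \ref{th1}]
Define $a$ and $b$ by \eqref{ab}. The trace conditions in \eqref{cond} read
$$
a+a'=\eps^m+\eps'^{\,m},\qquad a\eps+a'\eps'=\eps^{m+1}+\eps'^{\,m+1}.
$$
Since $\eps\ne\eps'$, they give $a=\eps^m$. The determinant condition now
says that $aa'-bb'=-aa'$. Hence $b\ne0$, so $PW\ne WP$ and Lemma~\ref{link}
applies. In \eqref{par} we have
$$
\gamma=1,\qquad \kappa=z^m,\qquad x_0=q^j\quad\text{with } j=(c+m)/s\ge1.
$$
By the definition of $F$,
$$
F_{0,0}(q)=\sum_{n\ge0}\frac{(-1;q)_n}{(q;q)_n}\,q^{n(n+1)/2},\qquad
F_{0,1}(q)=\sum_{n\ge0}\frac{(-q;q)_n}{(q;q)_n}\,q^{n(n+1)/2}.
$$
Identity \eqref{leb}, with $t=-1$ and $t=-q$, shows that $Y(q)$ is a non-zero
multiple of $(1,\tau(q))^T$. On the other hand,
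$$
Y(q)=C(q)C(q^2)\cdots C(q^{j-1})\,Y(x_0),
$$
and these matrices belong to $GL_2(K)$. By Lemma~\ref{link}, the numbers
$\xi$ and $\tau(q)$ are thus related by an invertible M\"obius transformation
over $K$.

If $\xi$ were algebraic, then $\tau(q)$ would be algebraic, and so would
$J(q^2)$ by \eqref{jac}. This contradicts Theorem~\ref{steph}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co1}]
Take $P=2$, $W=6$ and $c=s=1$. We have $\tr B=\tr A^2=6$,
$\tr BA=\tr A^3=14$ and $\det B=-1$, so \eqref{cond} holds with $m=2$. Here
$\alpha=\eps=1+\sqrt2$, $q=z=2\sqrt2-3$ and $x_0=q^3$. Moreover
$$
w=\eps^{-2}Bv-v=(\sqrt2-2)\,v'.
$$
By Lemma~\ref{link}, the matrices $C(q)$ and $C(q^2)$ represent multiples of
$BA^{-1}=\left(\begin{smallmatrix}1&4\\0&1\end{smallmatrix}\right)$ and
of $B$. Since $Y(q)=C(q)C(q^2)Y(x_0)$, the vector $v+\tau(q)w=v-uv'$ is
proportional to $BA^{-1}B\,(\xi,1)^T$, where $\xi=[6;2,6,2,2,6,\ldots]$.
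Comparing slopes, we find
$$
10+\frac1\xi=\frac{\eps-u\eps'}{1-u}=1+\sqrt2\;\frac{1+u}{1-u}.
$$
This is the stated identity, and $\xi$ is transcendental by
Theorem~\ref{th1}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr1}]
Write $K=\Q(\sqrt D)$ with $D$ an integer. By assumption there are integers
$r$, $t$, $y$ with $r^2-Dt^2=2y^2$ and $y\ne0$. Necessarily $t\ne0$. The
matrices
$$
S=\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad
T=\begin{pmatrix}r+y&y\\-2r-3y&-r-y\end{pmatrix}
$$
satisfy $\det S=-2$ and $ST=-TS$, and the eigenvalues of $T$ are
$\pm t\sqrt D$. So $S$ exchanges the two eigenlines of $T$, whose slopes are
conjugate irrational elements of $K$. By Lagrange's theorem, after
conjugating $S$ and $T$ by an element of $GL_2(\Z)$, we may assume that one
of these slopes has a purely periodic expansion $\alpha=[P,P,\ldots]$.

Let $m$ be even and put $B=A^m+S$. In the basis $(v,v')$, the matrix $A$ is
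diagonal and $S$ has zero diagonal. Hence $B$ satisfies the trace conditions
in \eqref{cond}, and $\det B=\det A^m+\det S=-1$.

Write
$A^m=\left(\begin{smallmatrix}p_m&\tilde p_m\\ r_m&\tilde r_m\end{smallmatrix}\right)$.
Its columns give consecutive convergents to $\alpha>1$, so $p_m-r_m$,
$r_m-\tilde r_m$ and $\tilde r_m$ all tend to infinity. For large $m$,
Lemma~\ref{word} then shows that $B=M(W)$ for some word $W$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co2}]
Let $t<1$ generate the group of positive units of $K$. For each of the
numbers $\xi$ under consideration, $q^2=t^n$ for some $n\ge1$. By
Theorem~\ref{th1} and \eqref{jac}, $\xi$ is algebraic over $\Q(J(t^n))$. The
modular equation of level $n$ shows that $J(t^n)$ is algebraic over
$\Q(J(t))$. All these numbers therefore lie in one field of transcendence
degree one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
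We keep the notation \eqref{par} and put $N=2L$. The entries of
$$
\Theta_k(X)=G_k^{-1}(X,1)^T
$$
are polynomials in $\Z[X]$ of degree at most one. Let $\Delta_L(X)$ be the
determinant of order $N$ with rows
$$
\bigl(\Theta_k(X)^T,\ q^k\Theta_k(X)^T,\ \ldots,\
q^{k(L-1)}\Theta_k(X)^T\bigr),\qquad 0\le k<N.
$$
It is a polynomial of degree at most $N$ over the ring of integers
$\mathcal O_K$ of $K$.

By Lemma~\ref{link}, the coordinates of $\Theta_k(X)$ in the basis $(v,w)$
are obtained by multiplying $Y_k(\y(X))$ by a scalar of absolute value
$Q^{-k^2/4+O(k)}$. Changing the basis, and replacing $q^k$ by $x_k$,
multiplies the absolute value of the determinant by $Q^{O(N^2)}$. Hence, for
every complex number $X$,
\begin{equation}\label{e1}
|\Delta_L(X)|=Q^{-N^3/12+O(N^2)}\,|D_L(\y(X))|.
\end{equation}

Let $\Delta_L'$ be obtained by conjugating the coefficients of $\Delta_L$. It
is given by the same determinant with $1/q$ in place of $q$. Multiplying its
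row of index $k$ by $q^{k(L-1)}$ and reversing the order of the pairs of
columns, we recover $\Delta_L$. Thus
\begin{equation}\label{e2}
|\Delta_L'(X)|=Q^{N^3/4+O(N^2)}\,|\Delta_L(X)|.
\end{equation}

Next we remove a cyclotomic factor, in the spirit of \cite{KRVZ}. Column
operations that preserve the determinant replace each $q^{kl}$ by
$$
\prod_{i=0}^{l-1}(q^k-q^i)=(-1)^lq^{l(l-1)/2}\,(q;q)_l\binom{k}{l}_{\!q}.
$$
The Gaussian binomial coefficients lie in $\Z[q]$. So $\Delta_L$ is divisible
in $\mathcal O_K[X]$ by $\Pi_L=\prod_{l<L}(q;q)_l^2$. We have
$|(q;q)_l|\asymp1$, and the conjugate of $(q;q)_l$ has absolute value
$\asymp Q^{l(l+1)/2}$. Therefore
\begin{equation}\label{e3}
|\Pi_L\Pi_L'|=Q^{L^3/3+O(L^2)}=Q^{N^3/24+O(N^2)}.
\end{equation}

The polynomial
$$
H_L=\frac{\Delta_L\Delta_L'}{\Pi_L\Pi_L'}
$$
belongs to $\Z[X]$ and has degree at most $2N$. By \eqref{e1}, \eqref{e2}
and \eqref{e3},
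$$
|H_L(X)|=Q^{N^3/24+O(N^2)}\,|D_L(\y(X))|^2 .
$$
Now $D_L$ is homogeneous of degree $N$ in $\y$, and $\y(\xi)$ is a non-zero
multiple of $Y(x_0)$ by Lemma~\ref{link}. Parts (ii) and (iii) of
Theorem~\ref{thdet} thus give
$$
0<|H_L(\xi)|\le Q^{-10N^3/24+O(N^2)}
$$
for infinitely many $L$. Part (i) gives, for every fixed complex number $X$,
$$
|H_L(X)|\le Q^{3N^3/24+O(N^2)}.
$$

Suppose that $\xi$ is algebraic of degree $d$, with conjugates
$\xi_1=\xi,\xi_2,\ldots,\xi_d$. Let $\delta$ be a positive integer such that
$\delta\xi$ is an algebraic integer. For infinitely many $L$, the number
$\delta^{2N}H_L(\xi)$ is a non-zero algebraic integer. Taking its norm, we
obtain
$$
1\le\delta^{2Nd}\prod_{i=1}^d|H_L(\xi_i)|\le Q^{(3(d-1)-10)N^3/24+O(N^2)}.
$$
Letting $L$ tend to infinity yields $3(d-1)\ge10$, that is, $d\ge5$.
\end{proof}

\end{document}
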